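# Optimal Hardy weights without symmetry and without Ancona's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinchover and Versano showed that every optimal Hardy weight on the half-line produces an optimal Hardy weight for a subcritical elliptic operator $P$, provided that $P$ is symmetric and that a positive solution dominates the Green function at infinity. We remove both hypotheses, obtain necessary and sufficient conditions at each end, and allow Green potentials of charges with noncompact support. Consequently every subcritical operator has an explicit, strictly positive, optimal Hardy weight. We also show that the finite-charge criteria recently proved for symmetric operators fail without symmetry.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a domain and let $p>n$. As in [PV], $P$ has one of the forms

* **(D)** $Ph=-\operatorname{div}(A\nabla h+h\tilde b)+\bar b\cdot\nabla h+ch$, with $A$ measurable, $\bar b,\tilde b\in L^p_{\rm loc}$ and $c\in L^{p/2}_{\rm loc}$;
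* **(N)** $Ph=-a^{ij}\partial_i\partial_jh+b\cdot\nabla h+ch$, with locally Hölder coefficients.

The matrix $A=(a^{ij})$ is symmetric, locally bounded and locally uniformly positive definite. We call $P$ *symmetric* if it has the form (D) with $\bar b=\tilde b$. Write
$$\Gamma(h)=|\nabla h|_A^2=A\nabla h\cdot\nabla h .$$

An operator with a positive supersolution is *critical* if all its positive supersolutions are multiples of one solution, the *ground state*. Otherwise it is *subcritical*. Throughout, $P$ is subcritical and $G$ is its minimal Green operator. We fix $0\lneq\varphi_0\in C_c^\infty(\Omega)$ and put $g_0=G\varphi_0$.

Boundaries are taken relative to $\Omega$. An *end* is an open set $E\subset\Omega$ which has compact boundary and is not relatively compact in $\Omega$. This includes $E=\Omega$.

Let $W\ge0$, and suppose that $P-W$ is critical, with ground state $v$ and adjoint ground state $v^*$. The Hardy weight $W$ is *null-critical* if $\int_\Omega Wvv^*dx=\infty$. Following [PV], it is *optimal* if $\int_EWvv^*dx=\infty$ for every end $E$. In the other papers cited below, "optimal" amounts to null-critical.

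### 1.2 Known results

Let $u$ be a positive solution of $Pu=0$. *Ancona's condition* is
$$g_0/u\to0\quad\text{at infinity in }\Omega. \tag{A}$$
Ancona [An] proved that such a $u$ exists if $P$ is symmetric, and that it need not exist otherwise.

* Devyver, Fraas and Pinchover [DFP] proved under (A) that $v=\sqrt{ug_0}$ gives a null-critical weight $Pv/v$.
* The main theorem of Pinchover and Versano [PV, §5] treats $v=uf(g_0/u)$, where $f$ is the ground state of any optimal Hardy weight on the half-line. Under (A), the weight $Pv/v$ is critical and has best constant $1$ at infinity. Null-criticality is proved **only for symmetric $P$**. For nonsymmetric $P$ it is obtained only when $f=\sqrt{2t-at^2}$ [PV, §6]. The sequel [PV2] on mixed boundary conditions has the same restrictions.
* Hake, Keller and Pogorzelski [HKP] treat symmetric graph Laplacians. Without a killing term, they show that $\sqrt{G\varphi}$ gives a null-critical weight for every $0\lneq\varphi\in\ell^1$, with no decay assumption.
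* Das, Keller and Pinchover [DKP] construct strictly positive null-critical weights for symmetric, and also quasilinear, Schrödinger operators. They use Green potentials of positive $L^1$ charges, which are assumed to vanish at infinity.

### 1.3 New results

Let $u$ be **any** positive solution of $Pu=0$, and set
$$\Sigma_j=\{2^{-j-1}<g_0/u\le2^{-j}\},\qquad j\in\mathbb Z.$$
Call $0\lneq\varphi\in L^p_{\rm loc}(\Omega)$ *admissible* if one of the following holds.

* **(H1)** $\displaystyle\sum_j\varepsilon_j<\infty$, where $\displaystyle\varepsilon_j=\sup_\Omega\frac{G(\varphi1_{\Sigma_j})}{g_0}$.
* **(H2)** $P$ is symmetric, $\int\varphi u\,dx<\infty$, and $G\varphi/u$ is bounded.

Every compactly supported $\varphi$ satisfies (H1), by Lemma 1 below. For $-\Delta$ in $\mathbb R^n$, $n\geq 3$, with $u=1$ and radial charges, Newton's theorem shows that (H1) means $\varphi\in L^1$.

**Theorem A.** *Let $\varphi$ be admissible, and put $g=G\varphi$, $\tau=g/u$ and $T=\sup\tau$. Then $T<\infty$ and $\inf_\Omega\tau=0$. Let $f\in C^{1,1}_{\rm loc}((0,T])$ satisfy*
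$$f>0,\qquad w:=-f''/f\ge0,\qquad f'(T)\ge0,$$
*and set*
$$v=uf(\tau),\qquad W=\frac{Pv}{v}=w(\tau)\Gamma(\tau)+\frac{f'(\tau)\varphi}{v}\ge0 .$$

**(a)** *$P-W$ is critical if and only if $\int_0^Tf^{-2}dt=\infty$.*

*Assume in (b) and (c) that this holds.*

**(b)** *The measure $d\mu=\varphi v^*f(\tau)^{-1}dx$ is finite, and for every Borel function $\eta\ge0$,*
$$\int_\Omega\eta(\tau)\Gamma(\tau)\,vv^*dx=\int_0^T\eta(t)f(t)^2\,\mu(\{\tau>t\})\,dt. \tag{1}$$

**(c)** *For every end $E$,*
$$\int_EWvv^*dx=\infty\iff\int_0^Twf^2dt=\infty\ \text{ and }\ \inf_E\tau=0 .$$
*In that case $P-\lambda W$ has no positive supersolution in $E\setminus K$, for any $\lambda>1$ and any compact $K\subset\Omega$.*

Thus $W$ is null-critical exactly when the two one-dimensional integrals diverge. It is optimal exactly when, in addition, $\inf_E\tau=0$ for every end. In particular, **all the weights in the main theorem of [PV] are optimal for nonsymmetric $P$, and they remain null-critical when (A) is dropped.**

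For example, $f=\sqrt{t\log(eT/t)}$ gives a null-critical weight for every $P$ and $u$. Here $w=(2t)^{-2}\big(1+\log^{-2}(eT/t)\big)$.

Unlike (A), the condition on the ends can always be met.

**Theorem B.** *Every subcritical $P$ has a positive solution $u$ with $\inf_Eg_0/u=0$ for every end $E$, and a smooth $\varphi>0$ satisfying (H1). For these,*
$$W=\frac14\Gamma\Big(\log\frac{G\varphi}{u}\Big)+\frac{\varphi}{2G\varphi} \tag{2}$$
*is a strictly positive optimal Hardy weight.*

*Moreover, $P$ has a strictly positive optimal Hardy weight $\widehat W$ such that $\Gamma(\rho)\le\widehat W$ for some continuous $\rho\in W^{1,2}_{\rm loc}$ tending to $\infty$ at infinity.*

The last property is the eikonal form of completeness of the Agmon metric $\widehat WA^{-1}$; see [DFP] for its role in Agmon's problem.

The next result shows that the sum and the supremum in (H1) cannot be interchanged. It also shows that the finite-charge criteria of [HKP, DKP] do not extend to nonsymmetric operators.

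**Theorem C.** *There are a subcritical operator $P$ on $\mathbb R^2$, with smooth coefficients and $P1=0$, and a smooth $0\lneq\varphi\in L^1$, with the following properties. The potential $g=G\varphi$ tends to $0$ at infinity, $g\asymp g_0$, and $\int\varphi u^*dx<\infty$ for every positive solution of $P^*u^*=0$. Nevertheless $P-P(\sqrt g)/\sqrt g$ is subcritical.*

There is also a version for two solutions, which allows arbitrary singular sets on the boundary.

**Theorem D.** *Let $u_0,u_1$ be positive solutions with $\min(u_0,u_1)\le Cg_0$, and put $\tau=u_1/u_0$. Let $0<f\in C^{1,1}_{\rm loc}(0,\infty)$ satisfy $w=-f''/f\ge0$. Set $v=u_0f(\tau)$ and $W=w(\tau)\Gamma(\tau)$. Then $P-W$ is critical if and only if*
$$\int_0^1f^{-2}dt=\int_1^\infty f^{-2}dt=\infty.$$
*In that case there is $\kappa\in(0,\infty)$ such that, for all Borel $\eta\ge0$,*
$$\int_\Omega\eta(\tau)\Gamma(\tau)\,vv^*dx=\kappa\int_0^\infty\eta f^2dt .$$
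*In particular, $W$ is null-critical if and only if $w$ is.*

For example, for $-\Delta$ in the unit ball, $u_0$ and $u_1$ may be the Poisson integrals of any two nonzero positive measures with disjoint supports, since then $\min(u_0,u_1)\le C(1-|x|)$. Two point singularities are treated in [DFP, §11]. The hypothesis on the minimum cannot be omitted: for $-\Delta+1$ in $\mathbb R^3$, the solutions $e^{\pm x_1}$ and $f=\sqrt t$ give $P-W=-\Delta$, which is subcritical.

Without (A), the level sets of $\tau$ need not be compact. Without symmetry, $v^*$ is not explicit. Lemmas 2 and 3 deal with these two difficulties.

## 2. Preliminaries

### 2.1 Calculus

In case (D), let
$$\mathcal D=\{h\in C\cap W^{1,2}_{\rm loc}:Ph\in L^1_{\rm loc}\},\qquad \mathcal A=\{h\in C\cap W^{1,2}_{\rm loc}:\operatorname{div}(A\nabla h)\in L^1_{\rm loc}\}.$$
In case (N), let $\mathcal D=\mathcal A=W^{2,p}_{\rm loc}$. Sub- and supersolutions are taken in $\mathcal D$, on the open set in question.

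For positive $v\in\mathcal D$ we have $\mathcal D=v\mathcal A$. The ground state transform
$$L_vh=v^{-1}\big(P(vh)-hPv\big),\qquad h\in\mathcal A,$$
is given in the two cases by
$$-v^{-2}\operatorname{div}(v^2A\nabla h)+(\bar b-\tilde b)\cdot\nabla h,\qquad -a^{ij}\partial_i\partial_jh+(b-2A\nabla\log v)\cdot\nabla h .$$
So $v^2L_v$ is again of type (D), respectively (N), and it annihilates constants. With $W=Pv/v$ we have $v^2L_v=v(P-W)v$. Criticality theory applies to $P-W$ through this conjugation, even when $W$ is only locally integrable.

The space $\mathcal A$ is an algebra, and it is stable under composition with $F\in C^{1,1}_{\rm loc}$. For positive $u,v\in\mathcal D$,
$$\begin{aligned}L_vF(h)&=F'(h)L_vh-F''(h)\Gamma(h),\\ L_v(hk)&=hL_vk+kL_vh-2A\nabla h\cdot\nabla k,\\ L_vh&=L_uh-2A\nabla\log(v/u)\cdot\nabla h.\end{aligned} \tag{3}$$
In case (D) these statements follow from the weak formulation, in which mollification permits test functions from $C_c\cap W^{1,2}$. The term $F''(h)\Gamma(h)$ is well defined, because $\nabla h=0$ a.e. on the preimage of a null set.

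For positive $u,g\in\mathcal D$ and $\tau=g/u$, formula (3) gives
$$P(uF(\tau))=F'(\tau)Pg+\big(F(\tau)-\tau F'(\tau)\big)Pu-uF''(\tau)\Gamma(\tau). \tag{4}$$
This yields the formulas for $W$ in Section 1.

We fix a smooth concave function $\Theta$ on $[0,\infty)$ with $\Theta(t)=t$ for $t\le\frac14$ and $\Theta(t)=\frac12$ for $t\ge\frac34$.

### 2.2 Standard facts

Fix an exhaustion $\Omega_k\Subset\Omega_{k+1}$ of $\Omega$ by smooth domains. We use the following facts about an operator of type (D) or (N) that has a positive supersolution [Ag, GT, Pi].

1. The weak maximum principle holds on relatively compact open sets. The strong maximum principle, Harnack's inequality and Harnack's compactness theorem hold.
2. For $0\le\psi\in L^p_{\rm loc}$, the Dirichlet problem in $\Omega_k$ with right side $\psi$ and zero boundary values has a unique solution $G_k\psi$, continuous on $\overline{\Omega}_k$. These solutions increase to $G\psi$. If $G\psi$ is finite, the convergence is locally uniform and $G\psi$ solves the equation in $\Omega$. In the subcritical case this happens for every compactly supported $\psi$.
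3. In the critical case the adjoint has a positive continuous ground state. In case (N) it is a distributional solution of the adjoint equation; see [Sj].

Suppose $P-W$ is critical with ground state $v$, and put $dm=vv^*dx$. The adjoint equation and mollification give
$$\int L_vh\,dm=0\qquad\text{for all compactly supported }h\in\mathcal A. \tag{5}$$

**Lemma 1.** *For any subcritical operator $P$ the following hold.*

*(i) If $0\le\psi\in L^p$ has compact support and $z$ is a positive supersolution, then $G\psi\le Cz$.*

*(ii) Let $\psi\geq0$ have a finite potential $G\psi$, let $O\subset\Omega$ be open, and let $h\in C(\Omega)$. If $Ph\le0$ and $h\le CG\psi$ in $O$, and $h\le0$ on $\partial O$, then $h\le0$ in $O$. In particular, no positive solution is bounded by a multiple of $G\psi$.*

*Proof.* (i) Choose $C$ so that the inequality holds on $\operatorname{supp}\psi$. Compare $G_k\psi$ with $Cz$ in $\Omega_k\setminus\operatorname{supp}\psi$.

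(ii) The function $G\psi-G_k\psi$ is a nonnegative solution in $\Omega_k$, and it equals $G\psi$ on $\partial\Omega_k$. Hence $h\le C(G\psi-G_k\psi)$ in $O\cap\Omega_k$. Let $k\to\infty$. ∎

## 3. Criticality and the adjoint ground state

In this section $v\in\mathcal D$ is positive, $W=Pv/v\ge0$, and $L=L_v$.

Khas'minskiĭ's criterion (see [DFP, Proposition 6.1]) requires a Lyapunov function that tends to infinity at infinity. Because $W\ge0$, it suffices that it tends to infinity where $v/g_0$ does.

**Lemma 2.** *Let $F\subset\Omega$ be closed, and let $0\le H\in C(\Omega)$ satisfy $LH\ge0$ in $\Omega\setminus F$. Suppose that $v/g_0$ is bounded on $F\cup\{H\le R\}$ for every $R$. Then $P-W$ is critical.*

*Proof.* Otherwise $v^2L$ is subcritical. Let $q>0$ be one of its finite Green potentials. Then
$$P(vq)=vLq+Wvq\ge0,$$
so $vq\ge cg_0$ by Lemma 1(i). Thus $q$ is bounded away from zero on each set $F\cup\{H\le R\}$.

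Choose $c_0>0$ with $q\ge c_0$ on $F$. For $\epsilon>0$ put
$$h=c_0-q-\epsilon H,\qquad O=\{h>0\}.$$
Then $O\subset\{H\le c_0/\epsilon\}\setminus F$. So in $O$ we have $Lh\le0$ and $h\le c_0\le C_\epsilon q$, while $h=0$ on $\partial O$. Lemma 1(ii), applied to $v^2L$, shows that $O$ is empty.

Letting $\epsilon\to0$ gives $q\ge c_0$ in $\Omega$. Since $L1=0$, this contradicts Lemma 1(ii). ∎

The next lemma is a nonsymmetric form of the Green formula on parabolic manifolds; compare [GM].

**Lemma 3.** *Let $P-W$ be critical, let $h\in\mathcal A$, and let $0\le F_1,F_2\in L^1_{\rm loc}$. If $h$ is bounded below and $Lh\ge F_1-F_2$, then*
$$\int F_1\,dm\le\int F_2\,dm.$$
*If $h$ is bounded and $Lh=F_1-F_2$, the two integrals are equal in $[0,\infty]$.*

*Proof.* Take $0\lneq\beta\in C_c^\infty(\Omega_1)$ and solve
$$(L+\beta)e_k=\beta\ \text{ in }\Omega_k,\qquad e_k=0\ \text{ on }\partial\Omega_k.$$
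Then $0\le e_k\le1$, and $e_k$ increases to a positive function $e$ with $Le=\beta(1-e)\ge0$. By criticality $e$ is constant, so $e=1$.

We may assume $h\ge0$. Let $\Phi$ be smooth and convex, with $\Phi=0$ on $(-\infty,1]$ and $\Phi'=1$ on $[2,\infty)$. For $M>0$ put $h_k=Me_k-h$. Then $\Phi(h_k)$ has compact support in $\Omega_k$. By (5) and (3),
$$0=\int L\Phi(h_k)\,dm\le\int_{\Omega_k}\Phi'(h_k)\big(M\beta(1-e_k)-F_1+F_2\big)\,dm .$$
Since $0\le\Phi'\le1$,
$$\int_{\Omega_k}\Phi'(h_k)F_1\,dm\le\int F_2\,dm+M\int\beta(1-e_k)\,dm .$$
Let $k\to\infty$ and then $M\to\infty$, using monotone convergence on the left. This proves the first assertion. For the second, apply the first to $h$ and to $-h$. ∎

Taking $h=G\psi/v$ in Lemma 3 gives, in the critical case,
$$\int\psi v^*dx=\int W\,(G\psi)\,v^*dx\qquad\text{whenever }\psi\ge0\text{ and }G\psi\le Cv. \tag{6}$$
By Lemma 1(i) this applies to $\psi=\varphi_0$, so
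$$\int Wg_0v^*dx<\infty. \tag{7}$$

The following lemma localizes [KP, Corollary 3.4] to an end.

**Lemma 4.** *Let $P-W$ be critical, and let $E$ be an end with $\int_EW\,dm=\infty$. For $\lambda>1$ and compact $K\subset\Omega$, the operator $P-\lambda W$ has no positive supersolution in $E\setminus K$.*

*Proof.* The set $E\setminus K$ satisfies the same hypotheses, so we may take $K=\emptyset$. Suppose that $z>0$ and $Lz\ge(\lambda-1)Wz$ in $E$.

Choose $k$ with $\partial E\subset\Omega_k$, and put $E'=E\setminus\overline\Omega_k$. Normalize $z$ so that $z\ge1$ on the compact set $\partial E'\subset E$. The function equal to $\Theta(z)$ in $E'$ and to $\frac12$ elsewhere is a positive supersolution of $L$. It is therefore constant, so $z\ge\frac12$ in $E'$.

Composing $e_l$, for large $l$, with a smooth cutoff gives a compactly supported $\chi\in\mathcal A$ with $0\le\chi\le1$ and $\chi=1$ near $\overline\Omega_k$. Then $h=1_E(1-\chi)z$ is a nonnegative element of $\mathcal A$. Outside a compact set it satisfies $Lh\ge\frac12(\lambda-1)W1_E$. Lemma 3 gives $\int(Lh)^+dm\le\int(Lh)^-dm<\infty$. Hence $\int_EW\,dm<\infty$, a contradiction. ∎

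Now suppose that $v=uf(\tau)$, where $Pu=0$, $\tau=g/u$, and $g>0$ satisfies $Pg=\varphi\ge0$. For a locally Lipschitz function $\theta$ and a fixed $t_0$, formula (3) gives
$$L\Big(\int_\tau^{t_0}\frac{\theta(t)}{f(t)^2}\,dt\Big)=\frac{\theta'(\tau)}{f(\tau)^2}\Gamma(\tau)-\frac{\theta(\tau)\varphi}{uf(\tau)^2}. \tag{8}$$

## 4. Proof of Theorem A

Under (H1) we have $g\le(\sum\varepsilon_j)g_0$. Lemma 1(i) then gives $g\asymp g_0$ and $T<\infty$. Under (H2), $T<\infty$ by assumption. In both cases $\inf\tau=0$, by Lemma 1(ii).

Since $f$ is positive and concave with $f'(T)\ge0$,
$$\alpha(t):=tf'(t)/f(t)\in[0,1].$$
Put
$$L=L_v,\quad s(t)=\int_t^Tf^{-2},\quad\ell(t)=\frac{t}{f(t)^2},\quad V=\frac\varphi g,\quad Y=\log\tau .$$
Then $\varphi/(uf(\tau)^2)=\ell(\tau)V$, and (8) gives $Ls(\tau)=-\ell(\tau)V$.

If $s(0+)<\infty$, then $1+s(0+)-s(\tau)$ is a nonconstant positive supersolution of $L$. This proves necessity in (a). From now on assume $s(0+)=\infty$.

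### Step 1. A Lyapunov function under (H1)

We construct $H\in\mathcal A$ and $t_*>0$ such that
$$H\ge s(\tau),\qquad LH\ge\ell(\tau)V\ \text{ in }\{\tau<t_*\},\qquad LH\ge-C\ell(\tau)V\ \text{ in }\Omega. \tag{9}$$
If $\varphi$ has compact support, $H=s(\tau)$ works. In general we add one corrector for each $\Sigma_j$. Indices with $\varepsilon_j=0$ are omitted, and constants do not depend on $j$.

Since $g\asymp g_0$, there is $N>1$ with $|\log(2^j\tau)|\le N-1$ on $\Sigma_j$ for all $j$. Choose $\zeta\in C_c^\infty(-N,N)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[1-N,N-1]$. Set
$$O_j=\{|\log(2^j\tau)|<N\},\qquad\zeta_j=\zeta(\log(2^j\tau)).$$
By (3),
$$L=L_u-2\alpha(\tau)A\nabla Y\cdot\nabla,\qquad LY=V+(1-2\alpha(\tau))\Gamma(Y).$$
Therefore $|\nabla\zeta_j|_A\le C|\nabla Y|_A$ and $|L(\zeta_j^2)|\le C(V+\Gamma(Y))$.

Let $y_j=2^jG(\varphi1_{\Sigma_j})/u$. For a suitable constant $C_0$,
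$$0\le y_j\le\delta_j:=C_0\varepsilon_j\ \text{ in }O_j,\qquad L_uy_j=2^j\tau V1_{\Sigma_j}\ge e^{-N}V1_{\Sigma_j}.$$
Put $z_j=2y_j-y_j^2/(2\delta_j)$. In $O_j$ we have
$$0\le z_j\le2\delta_j,\qquad|\nabla z_j|_A\le2|\nabla y_j|_A,\qquad L_uz_j\ge e^{-N}V1_{\Sigma_j}+\frac{\Gamma(y_j)}{\delta_j}.$$
The product rule and Young's inequality give, in $O_j$,
$$\begin{aligned}L(\zeta_j^2z_j)&\ge e^{-N}V1_{\Sigma_j}+\frac{\zeta_j^2\Gamma(y_j)}{\delta_j}-C\zeta_j|\nabla y_j|_A|\nabla Y|_A-C\delta_j(V+\Gamma(Y))\\&\ge e^{-N}V1_{\Sigma_j}-C'\varepsilon_j(V+\Gamma(Y)).\end{aligned}$$
The support of $\zeta_j^2z_j$ lies in $O_j$.

Since $|t\ell'/\ell|=|1-2\alpha|\le1$, the number $\ell_j=\sup_{O_j}\ell(\tau)$ satisfies $\ell(\tau)\le\ell_j\le e^{2N}\ell(\tau)$ in $O_j$. Hence the locally finite sum $H_1=3e^N\sum_j\ell_j\zeta_j^2z_j\ge0$ satisfies
$$LH_1\ge3\ell(\tau)V-\ell(\tau)\omega(\tau)\big(V+\Gamma(Y)\big),\qquad\omega(t):=C''\sum_j\varepsilon_j1_{\{|\log(2^jt)|<N\}}.$$
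By (H1), $\omega$ is bounded, $\omega(0+)=0$, and $\int_0^T\omega(t)\,dt/t<\infty$. Define
$$\theta(t)=1+\int_0^t\frac{\omega(r)}r\,dr,\qquad H=H_1+\int_\tau^T\theta f^{-2}dt .$$
By (8), applying $L$ to the last integral gives $\ell(\tau)\big(\omega(\tau)\Gamma(Y)-\theta(\tau)V\big)$. The gradient terms cancel, leaving
$$LH\ge\big(3-\omega(\tau)-\theta(\tau)\big)\ell(\tau)V .$$
The bracket is bounded and tends to $2$ as $\tau\to0$. This proves (9).

### Step 2. Criticality and finiteness of $\mu$ under (H1)

Let $F=\{\tau\ge t_*\}$. Since $H\ge s(\tau)$ and $s(0+)=\infty$, the function $\tau$ is bounded away from zero on $F\cup\{H\le R\}$. So $v/g_0\le Cf(\tau)/\tau$ is bounded there. By Lemma 2, $P-W$ is critical.

By (6), (7) and $g\le Cg_0$, we have $\int\varphi v^*dx<\infty$. Hence $\mu(F)<\infty$. Since $d\mu=\ell(\tau)V\,dm$, Lemma 3 and (9) give $\mu(\Omega\setminus F)\le C\mu(F)<\infty$.

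### Step 3. The same conclusions under (H2)

This step is a continuum version of the approximation argument in [HKP]. Suppose that $P-W$ is subcritical. By the Allegretto–Piepenbrink theorem there is a bounded, compactly supported $\beta\gneq0$ such that
$$\int\beta h^2dx\le\int v^2\Gamma(h)\,dx \tag{10}$$
for all compactly supported $h\in W^{1,2}$.

Let $M=\int\varphi u\,dx$, and let $\tau_k=G_k\varphi/u$, extended by zero. Let $\Psi$ be Lipschitz on $[0,T]$ and vanish near $0$. Testing the equation $-\operatorname{div}(u^2A\nabla\tau_k)=u\varphi$ with $\int_0^{\tau_k}\Psi'^2$ gives
$$\int u^2\Gamma(\Psi(\tau_k))\,dx\le M\int_0^T\Psi'^2dt. \tag{11}$$
By weak lower semicontinuity, (11) also holds with $\tau$ in place of $\tau_k$.

Take $\chi=(1-s/R)^+$. The functions $\chi(\tau_k)$ have compact support and converge locally uniformly to $\chi(\tau)$. By (11) and $v\le Cu$, their energies $\int v^2\Gamma(\chi(\tau_k))\,dx$ are bounded. Mazur's lemma therefore extends (10) to $h=\chi(\tau)$. Using (11) for $\tau$, with $\Psi'=f\chi'$, we get
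$$\int\beta\chi(\tau)^2dx\le M\int_0^Tf^2\chi'^2dt=\frac MR .$$
Letting $R\to\infty$ gives $\beta=0$, a contradiction. So $P-W$ is critical. We may take $v^*=v$, and then $\mu(\Omega)=M$.

This completes the proof of (a).

### Step 4. Formula (1)

By monotone convergence we may assume that $\eta$ is bounded and vanishes near $0$. Put
$$\theta(t)=\int_0^t\eta f^2,\qquad h=\int_\tau^T\theta f^{-2}.$$
Then $h$ is bounded, and (8) gives $Lh=\eta(\tau)\Gamma(\tau)-\theta(\tau)\ell(\tau)V$. By Lemma 3,
$$\int\eta(\tau)\Gamma(\tau)\,dm=\int\theta(\tau)\,d\mu.$$
Tonelli's theorem turns this into (1), which proves (b).

### Step 5. Proof of (c)

We have
$$W\,dm=w(\tau)\Gamma(\tau)\,dm+(ff')(\tau)\,d\mu. \tag{12}$$
If $\inf_E\tau>0$, then (b) and (12) give $\int_EW\,dm<\infty$.

Suppose next that $\int_0^Twf^2<\infty$. From $(ff')'\ge-wf^2$ we get
$$0\le ff'\le(ff')(T)+\int_0^Twf^2.$$
So (b) and (12) give $\int_\Omega W\,dm<\infty$.

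Conversely, suppose that $\inf_E\tau=0$. Choose $t_1\in(0,T)$ with $\tau>t_1$ on $\partial E$. The function $1_E(t_1-\tau)^+$ lies in $W^{1,2}_{\rm loc}(\Omega)$ and is not constant. Hence there is an interval $J=(t_2,t_1)$, with $t_2>0$, such that
$$c_E:=\int_E1_J(\tau)\Gamma(\tau)\,dm>0 .$$
Let $\eta\ge0$ be bounded, with compact support in $(0,t_2]$. Put
$$a=\frac{\int\eta f^2}{\int_Jf^2},\qquad\theta(t)=\int_0^t(\eta-a1_J)f^2 .$$
Then $\theta\ge0$, and $\theta$ vanishes near $0$ and on $[t_1,T]$. So $h=-1_E\int_\tau^{T}\theta f^{-2}$ is bounded, vanishes near $\partial E$, and belongs to $\mathcal A$. By (8),
$$Lh\ge1_E\big(a1_J(\tau)-\eta(\tau)\big)\Gamma(\tau).$$
Lemma 3 yields
$$\int_E\eta(\tau)\Gamma(\tau)\,dm\ge\frac{c_E}{\int_Jf^2}\int\eta f^2dt .$$
Take $\eta=w1_{[\epsilon,t_2]}$ and let $\epsilon\to0$. If $\int_0^Twf^2=\infty$, we obtain $\int_EW\,dm=\infty$.

The last assertion of (c) is Lemma 4. ∎

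## 5. Proof of Theorem B

**The solution $u$.** Fix $x_0\in\Omega$ and an end $E$. Choose $0\lneq\psi_i\in C_c^\infty(E\setminus\overline\Omega_i)$, normalized by $G\psi_i(x_0)=1$. By Harnack's theorem, a subsequence of $G\psi_i$ converges locally uniformly to a positive solution $u_E$ with $u_E(x_0)=1$.

Along this subsequence, $G\psi_i\le Cg_0$ on $\partial E$, with $C$ independent of $i$. Lemma 1(ii), applied to $G\psi_i-Cg_0$ in $\Omega\setminus\overline E$, extends the bound to $\Omega\setminus E$. Thus $u_E/g_0$ is bounded outside $E$. It is unbounded in $\Omega$, again by Lemma 1(ii). So it is unbounded in $E$.

Each set $\Omega\setminus\overline\Omega_k$ has finitely many components. Enumerate as $E_1,E_2,\dots$ those components, for all $k$, that are not relatively compact. Every end $E$ contains some $E_i$, as one sees by choosing $k$ with $\partial E\subset\Omega_k$. The solution $u=\sum_i2^{-i}u_{E_i}$ therefore satisfies $\inf_Eg_0/u=0$ for every end.

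**The charge $\varphi$.** Let $\mathcal N(\varphi)$ denote the sum in (H1). It is homogeneous, subadditive on locally finite sums, and finite for compactly supported charges. Let $(\chi_i)_{i\ge1}$ be a locally finite smooth partition of unity by nonzero compactly supported functions. Then
$$\varphi=\sum_i2^{-i}\chi_i/\mathcal N(\chi_i)$$
is smooth and positive, and $\mathcal N(\varphi)\le1$. Theorem A with $f=\sqrt t$ shows that (2) is optimal.

**The weight $\widehat W$.** Let $r_k=g_0-G_k\varphi_0$. Define $U_k=g_0\Theta(r_k/g_0)$ in $\Omega_k$ and $U_k=g_0/2$ elsewhere. The two definitions agree near $\partial\Omega_k$, and $PU_k\ge0$ by (4).

Choose $k_i>i$ with $r_{k_i}\le2^{-i-2}g_0$ in $\Omega_i$. Then $U_{k_i}=r_{k_i}$ is a solution in $\Omega_i$. Hence
$$U=g_0+G\varphi+\sum_iU_{k_i}$$
belongs to $\mathcal D$ and satisfies $PU\ge\varphi$ and $U\ge g_0$. Moreover $U/g_0\to\infty$ at infinity.

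Put
$$z=\sqrt{g_0U},\qquad y=z+g_0\le2z,\qquad W_0=Pz/y,\qquad\rho=8^{-1/2}\log(U/g_0).$$
By (4), $W_0\ge\varphi/(4U)+\Gamma(\rho)$. Also $(P-W_0)y=\varphi_0$. Thus
$$\widetilde P:=y(P-W_0)y=y^2L_y+y\varphi_0$$
is of type (D) or (N). It is subcritical, because $\widetilde P1\gneq0$.

By the first part of the theorem, $\widetilde P$ has an optimal weight $\widetilde W$, with ground states $\tilde v$ and $\tilde v^*$. Set $\widehat W=W_0+\widetilde W/y^2$. Then $P-\widehat W$ is critical, with ground states $v=y\tilde v$ and $v^*=y\tilde v^*$. Since $\widehat Wvv^*\ge\widetilde W\tilde v\tilde v^*$, the weight $\widehat W$ is optimal. ∎

## 6. Proof of Theorem C

**The operator.** Use polar coordinates $(r,\vartheta)$, and put
$$\sigma=\sin^2\vartheta,\qquad\gamma=\sin\vartheta\cos\vartheta,\qquad a=\sigma+r^{-4}.$$
Then
$$a_\vartheta=2\gamma,\qquad a_{\vartheta\vartheta}=2-4\sigma,\qquad\gamma^2=\sigma(1-\sigma)<a.$$
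For $d=0,1,2$ define
$$M_d=\partial_r^2+2\gamma\,\partial_r\partial_\vartheta+a\,\partial_\vartheta^2+\Big(2-2d+\frac{\sigma^2}6\Big)\partial_r+(4-2d)\gamma\,\partial_\vartheta .$$
These operators are elliptic for $r>0$, and
$$e^{dr}M_0(e^{-dr}h)=M_dh+\Big(d^2-2d-\frac{d\sigma^2}6\Big)h. \tag{13}$$

Choose a smooth radial function $g>0$ with $g=1-r^2$ for $r\le\frac12$, $g=e^{-2r}$ for $r\ge1$, and $g_r<0$ for $r>0$. Let $\chi(r)\in[0,1]$ be smooth, equal to $0$ for $r\le\frac12$ and to $1$ for $r\ge1$. Set
$$P=-\chi M_0-(1-\chi)\Delta-B(r)\partial_r ,$$
where $0\le B\in C_c^\infty(0,\infty)$.

By (13), $-M_0g=\sigma^2g/3$ for $r\ge1$. So if $B$ is large enough on $[\frac12,1]$, then $\varphi:=Pg\gneq0$ everywhere. Thus $P$ is subcritical, $P1=0$, and $\varphi\in L^1$. Since $g\to0$ at infinity, the maximum principle gives $g=G\varphi$.

**Comparison with $g_0$.** A direct calculation gives
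$$a\,\partial_\vartheta^2\sqrt a=\frac{r^{-4}+r^{-8}-a^2}{\sqrt a}\le r^{-2}+r^{-6}-a^{3/2}.$$
The terms $\partial_r\sqrt a$, $\partial_r^2\sqrt a$ and $\gamma\,\partial_r\partial_\vartheta\sqrt a$ are $O(r^{-3})$, uniformly in $\vartheta$. Also $M_2(1/r)\ge\frac{11}6r^{-2}$.

Let $h=2-\sqrt a+1/r$. For large $r$ we have $1\le h\le3$, and
$$M_2h\ge a^{3/2}+\tfrac56r^{-2}-O(r^{-3})\ge\sigma^2\ge\frac{\sigma^2h}3 .$$
By (13), $P(gh)\le0$ for large $r$. Since $gh\to0$ and $P1=0$, the maximum principle gives $gh\le Cg_0$ near infinity. Together with Lemma 1(i), this proves $g\asymp g_0$.

A positive solution $u^*$ of the adjoint equation is an increasing limit of adjoint Green potentials $G^*\nu_k$ of measures, namely its reduced functions on $\overline\Omega_k$. Hence
$$\int\varphi u^*dx=\lim_k\int g\,d\nu_k\le C\lim_k\int g_0\,d\nu_k=C\int\varphi_0u^*dx<\infty .$$

**Subcriticality.** Let $v=\sqrt g$. By (13), for large $r$,
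$$-L_v=M_1=\partial_r^2+2\gamma\,\partial_r\partial_\vartheta+\partial_\vartheta(a\,\partial_\vartheta)+\frac{\sigma^2}6\partial_r .$$
The function $Z=24r+\log a$ tends to $\infty$ at infinity. Using $|a_r|\le4a/r$, $|a_{rr}|\le20a/r^2$ and $\gamma^2\le a$, we find
$$M_1Z=4\sigma^2+2-4\sigma+O(1/r)=1+(2\sigma-1)^2+O(1/r),$$
$$\Gamma(Z)=Z_r^2+2\gamma Z_rZ_\vartheta+aZ_\vartheta^2=O(1).$$
So for some small $\delta>0$ and large $R$,
$$L_ve^{-\delta Z}=e^{-\delta Z}\big(\delta M_1Z-\delta^2\Gamma(Z)\big)\ge0\qquad\text{for }r\ge R .$$
Choose $C$ with $Ce^{-\delta Z}\ge1$ on $\{r=R\}$. Extend $\Theta(Ce^{-\delta Z})$ by $\frac12$ to $\{r<R\}$. The result is a positive supersolution of $L_v$ on $\mathbb R^2$ that tends to $0$ at infinity, so it is not constant. Therefore $P-Pv/v$ is subcritical. ∎

## 7. Proof of Theorem D

By Lemma 1(ii), $\tau$ is not constant. We use (8) with $u=u_0$, $g=u_1$ and $\varphi=0$. It shows that $S=\int_\tau^1f^{-2}$ satisfies $L_vS=0$.

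If one of the two integrals in the theorem converges, then $C+S$ or $C-S$ is a nonconstant positive solution of $L_v$ for large $C$. So $P-W$ is subcritical.

Suppose that both integrals diverge. On each set $\{|S|\le R\}$, the function $\tau$ stays in a compact subset of $(0,\infty)$. Hence
$$v\le C_R\min(u_0,u_1)\le C_R'g_0\qquad\text{on }\{|S|\le R\}. \tag{14}$$
Lemma 2, with $H=|S|$ and $F=\{S=0\}$, shows that $P-W$ is critical.

Write $I(\eta)=\int\eta(\tau)\Gamma(\tau)\,dm$. Let $\eta_1,\eta_2\ge0$ be bounded and compactly supported in $(0,\infty)$, with $\int\eta_1f^2=\int\eta_2f^2$. Then $\theta(t)=\int_0^t(\eta_1-\eta_2)f^2$ has compact support. So $h=\int_\tau^1\theta f^{-2}$ is bounded, and
$$L_vh=(\eta_1-\eta_2)(\tau)\Gamma(\tau).$$
Lemma 3 gives $I(\eta_1)=I(\eta_2)$. By homogeneity and monotone convergence, there is $\kappa\in[0,\infty]$ with $I(\eta)=\kappa\int\eta f^2$ for all Borel $\eta\geq0$.

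We have $\kappa>0$, because $\tau$ is not constant. Finally, no positive affine $f$ makes both integrals diverge. So $\int_Jwf^2>0$ for some compact interval $J\subset(0,\infty)$. By (14) and (7), $I(w1_J)<\infty$. Hence $\kappa<\infty$. ∎

## References

[Ag] S. Agmon, On positivity and decay of solutions of second order elliptic equations on Riemannian manifolds, in *Methods of Functional Analysis and Theory of Elliptic Equations*, Liguori, Naples, 1983, 19–52.

[An] A. Ancona, Some results and examples about the behavior of harmonic functions and Green's functions with respect to second order elliptic operators, *Nagoya Math. J.* 165 (2002), 123–158.

[DFP] B. Devyver, M. Fraas, Y. Pinchover, Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon, *J. Funct. Anal.* 266 (2014), 4422–4489.

[DKP] U. Das, M. Keller, Y. Pinchover, Strictly positive optimal Hardy weights on manifolds and graphs via Green potentials, arXiv:2610.02365.

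[GM] A. Grigor'yan, J. Masamune, Parabolicity and stochastic completeness of manifolds in terms of the Green formula, *J. Math. Pures Appl.* 100 (2013), 607–632.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[HKP] P. Hake, M. Keller, F. Pogorzelski, Supersolution construction and optimal Hardy inequality for fractional Laplacians, arXiv:2607.24169.

[KP] H. Kovařík, Y. Pinchover, On minimal decay at infinity of Hardy-weights, arXiv:1812.01849.

[Pi] Y. Pinchover, Topics in the theory of positive solutions of second-order elliptic and parabolic partial differential equations, *Proc. Sympos. Pure Math.* 76, Part 1 (2007), 329–356.

[PV] Y. Pinchover, I. Versano, On families of optimal Hardy-weights for linear second-order elliptic operators, arXiv:1909.12512.

[PV2] Y. Pinchover, I. Versano, Optimal Hardy-weights for elliptic operators with mixed boundary conditions, arXiv:2103.13979.

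[Sj] P. Sjögren, On the adjoint of an elliptic linear differential operator and its potential theory, *Ark. Mat.* 11 (1973), 153–165.
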